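# Steady-State Critical Temperature of Optimal Ratchet Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** The temperature that destroys optimal ratchet currents inside isoperiodic stable structures [PRL **110**, 114102 (2013)] has so far been obtained by simulation. Here it is derived, with proofs, for the steady state of the strongly kicked ratchet map. The structures split into two classes. Those born at a global extremum of the force carry the largest possible current, but are negligibly populated at every temperature. For almost every dissipation $\gamma$ and all but a sparse set of $L$, those born at the remaining extremum keep the full current $2\pi L$ up to a temperature of order $1/(K^2\ln K)$, where $K$ is the kick strength, and lose it above. In an explicit part of these structures the transition is sharp, at $T_c=2S/[3(1-\gamma)K^2\ln K]$, where $S$ is an escape action of the Hénon map. The prefactor of the $3/2$ law at the saddle-node border is also obtained.

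*Keywords:* ratchet currents, optimal transport, dissipation, metastability.

Ratchets turn unbiased driving into directed motion, and they serve as models for systems ranging from molecular motors to cold atoms [1,2]. Every such device is in contact with a thermal environment. A large current at zero temperature is therefore useful only if the noise lets the particle find the state that carries it, and stay there.

Celestino *et al.* [3] found that the optimal currents of a kicked ratchet lie in isoperiodic stable structures (ISSs) of the parameter space. Manchein, Celestino and Beims [4] showed numerically that these currents survive up to a critical temperature $T_c$, and observed $T_c\sim|\gamma-\gamma_c|^{3/2}$ at a saddle-node border. They also pointed out that no first-principles theory of $T_c$ was available. Later numerical work treated quantum fluctuations [5] and the enlargement of the ISSs by periodic perturbations [6].

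Escape from an attractor of a noisy map is well understood [7], and noise-induced chaos has been explained as a competition between escape and recapture [8]. For strongly expanding maps with bounded noise there are theorems on the amplitude that produces a positive Lyapunov exponent [9,10]. To our knowledge, none of these works determines the steady current, which also requires the rate of capture from the chaotic sea. The purpose of this Letter is to obtain that rate and, from it, the critical temperature.

The model is the map of Ref. [4], with the asymmetry and phase used there,

$$p_{n+1}=\gamma p_n+Kf(x_n)+\xi_n,\qquad x_{n+1}=x_n+p_{n+1},\qquad f(x)=\sin x+\tfrac12\cos2x. \tag{1}$$

The $\xi_n$ are independent centered Gaussians of variance $\sigma^2=2(1-\gamma)T$, and $\gamma\in(0,1)$ is fixed. Constants $c,C$ never depend on $K$ or $T$. The state is $z_n=(x_{n-1},x_n)$, modulo a common shift by $2\pi$.

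The two-step transition density is positive and continuous, and large momenta are contracted. Hence there is a unique stationary law $P$, which governs the time averages from every initial condition [11]. Summing Eq. (1) over the past gives

$$J\equiv\langle p\rangle=\frac{K\langle f\rangle}{1-\gamma},\qquad p_-+\zeta_n\le p_n\le p_++\zeta_n. \tag{2}$$

Here $p_+=3K/[4(1-\gamma)]$ and $p_-=-2p_+$ are the speed limits of the ratchet, and $\zeta_n$ is a centered Gaussian of variance $\sigma^2/(1-\gamma^2)$. As in [4], the efficiency is $\eta=J^2/|\langle p^2\rangle-T|$.

A period-1 orbit has $p=2\pi L$ with $L$ an integer and $Kf(x)=2\pi L(1-\gamma)$. It is stable when $-2(1+\gamma)<Kf'(x)<0$ [3,12]. For large $K$ it therefore lies within $O(1/K)$ of the critical set $\mathcal C=\{\pi/6,\pi/2,5\pi/6,3\pi/2\}$. Differences of critical points belong to the lattice $\Lambda=(\pi/3)\mathbb Z$.

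Three of the critical points are global extrema, and their orbits have $p=p_\pm+O(1/K)$. The two maxima produce the left border of the structure called $B_L$ in [3,4]. The local minimum $f(\pi/2)=1/2$ produces its right border, $K_L=4\pi L(1-\gamma)$.

Near the right border we fix $\mu=K(K_L-K)/4>0$ and let $L\to\infty$, so that $K=K_L-O(1/K)$. With $y_n=x_n-\pi/2-2\pi Ln$ and $Y_n=Ky_n/2$, Eq. (1) becomes

$$Y_{n+1}=(1+\gamma)Y_n-\gamma Y_{n-1}+h(Y_n)-\mu+\omega_n. \tag{3}$$

The kicks $\omega_n=K\xi_n/2$ have variance $\varepsilon^2=(1-\gamma)K^2T/2$, and $h=\frac12K^2\cos y\,(1-\cos y)$. For $|Y|\le K/4$ one has $0.85Y^2\le h\le Y^2$ and $|h'|\le2|Y|$. Also $h\to Y^2$ uniformly on bounded sets.

Setting $h=Y^2$ and $\omega=0$ gives a Hénon map $H$ with Jacobian $\gamma$. We assume that $H$ has an attracting cycle, of any period. For $0<\mu<(1+\gamma)^2$ the fixed point $-\sqrt\mu$ is one. The *action* of a finite sequence of kicks applied to $H$ is $\frac12\sum\omega_n^2$.

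Let $S_-$ be the infimum of the actions that take the cycle out of its basin. Let $S_+$ be the supremum, over initial states, of the infimum of the actions that lead to an unbounded orbit. We shall see that $0<S_-\le S_+<\infty$. Put

$$T_\pm=\frac{2S_\pm}{3(1-\gamma)K^2\ln K}. \tag{4}$$

Accidental crossings with other ISSs must be excluded. Call a pair $a,a'\in\Lambda\cap[-20L,20L]$ a *link* if

$$|a'-u-\gamma(a-u)|\le L^{-19/20}\quad\text{for some }u\in\{3\pi L,\,2\pi L,\,-6\pi L\}.$$

We call $L$ *nonresonant* if there are no two links $(a,a')$, $(a',a'')$ with $a\ne a'$. The results are the following.

**(i)** *For every $\gamma$ there is $\beta>0$ such that, for all large $K$ and all $T>0$,*

$$P(p>p_+-\beta\ \text{ or }\ p<p_-+\beta)\le Ce^{-c/T}. \tag{5}$$

*Moreover, $P(|p-p_\pm|\le K^{-1/2})=O(\sqrt{\ln K/K})$ uniformly in $T$.*

**(ii)** *For almost every $\gamma$, the resonant $L$ have density zero. Fix $\gamma$, $\mu$ and $\nu\in(0,1)$, and let $L\to\infty$ through nonresonant values. Then*

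$$\frac{J}{2\pi L}\to\begin{cases}1&\text{uniformly for }0<T\le(1-\nu)T_-,\\ 0&\text{uniformly for }T\ge(1+\nu)T_+.\end{cases} \tag{6}$$

*In the first range $\eta\to1$. In the second, $\eta\to0$ provided $T\le K$.*

**(iii)** *Suppose that*

$$\ell\equiv\min\Big\{\frac14+\frac{\mu}{1-\gamma},\ \sqrt\mu+\frac{\mu}{(1-\gamma)^2}\Big\}<\min\{1+\gamma,\,3(1-\gamma)\}. \tag{7}$$

*Then $S_-=S_+\equiv S$, so the transition (6) occurs at a single temperature $T_c$. For small $\mu$,*

$$T_c=\frac29\,\frac{(K_L-K)^{3/2}}{\sqrt K\,\ln K}\,\big[1+O(\sqrt\mu)\big]. \tag{8}$$

Condition (7) holds for every $\gamma$ when $\mu$ is small. For $\gamma\le1/2$ it holds whenever $\mu<(1-\gamma)(3/4+\gamma)$.

The physical origin of Eq. (4) is a balance of two times. The attractor occupies an area $K^{-2}$ in a chaotic sea of area $K$, so capture takes about $K^3$ steps. Escape takes about $e^{S/\varepsilon^2}$ steps, and equating the two gives Eq. (4). This picture fails at a global extremum, because a gap in momentum separates the attractor from the sea.

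We first prove (i), for $p_+$. The argument for $p_-$ is the same with signs reversed. The variable $q_n=p_n-p_+$ satisfies $q_n\le\zeta_n$ and

$$q_{n+1}=\gamma q_n-d_n+\xi_n,\qquad d_n=K[\tfrac34-f(x_n)]\ge0.$$

The set $\Lambda-p_+$ has at most one point in $(-1,0)$. It therefore misses $[-3b/\gamma,-b/2]$ for $b=\gamma/4$ or for $b=\gamma^2/28$. Take such a $b$, and let $A_n$ be the event $q_n>-b$.

Suppose that $A_n$ holds and that $\xi_{n-1},\xi_{n-2},q_{n-1},q_{n-2}\le b$. Then $q_{n-1}>-2b/\gamma$, $d_{n-1}<3b$ and $d_{n-2}<2b+2b/\gamma$. So $x_{n-1}$ and $x_{n-2}$ are within $O(K^{-1/2})$ of maxima, and $p_{n-1}$ is within $O(K^{-1/2})$ of $\Lambda$. This excludes $q_{n-1}\in[-2b/\gamma,-b]$, so $A_{n-1}$ holds. By stationarity and Gaussian tails,

$$P(A_{n-1}\setminus A_n)=P(A_n\setminus A_{n-1})\le Ce^{-c/\sigma^2}.$$

Leaving $A_n$ is much easier. Choose $r=O(K^{-1/2})$ so that $d\ge3b$ at distance at least $r$ from the maxima. If $q_n\le b$, if $\xi_n,\xi_{n+1}\le0$, and if $x_{n+1}$ is at such a distance, then $A_{n+2}$ fails. For each $t\le0$, one of the values $\xi_n=t$ and $\xi_n=t-3r$ places $x_{n+1}$ as required. The conditional probability of leaving is thus at least $\frac14P(\xi\le-3r)\ge ce^{-C/(K\sigma^2)}$. Hence

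$$ce^{-C/(K\sigma^2)}P(-b<q_n\le b)\le P(A_n\setminus A_{n+2})\le Ce^{-c/\sigma^2}.$$

Adding $P(\zeta_n>b)$ gives Eq. (5) for large $K$, with $\beta=\gamma^2/28$. For the last claim, use Eq. (5) when $T\le c/\ln K$. Otherwise use that the density of $p$ is at most $1/\sigma$. This proves (i).

Next we show that resonances are rare, by a lattice-point argument in the style of Jarník [13]. Measure momenta in units of $\pi/3$, so that they are integers of size $O(L)$. Suppose there are two links with $a\ne a'$, using the values $u$ and $u'$. Then $A=a-u\ne0$. Given $u$ and $a$, there are $O(|A|)$ possible values of $a'$, and each confines $\gamma$ to an interval of length $O(L^{-19/20}/|A|)$. The cases $|A|\le L^{4/5}$ thus account for a set of $\gamma$ of measure $O(L^{-3/20})$.

For $|A|>L^{4/5}$, eliminating $\gamma$ gives

$$a''=u'+(a'-u)(a'-u')/A+O(L^{-3/4}).$$

Take three solutions $a'_1<a'_2<a'_3$ with gaps $s,t$. Then

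$$ta''_1-(s+t)a''_2+sa''_3=(s+t)\big[st/A+O(L^{-3/4})\big].$$

If $s,t\ge CL^{1/8}$ and $s+t\le|A|^{1/3}$, this integer has modulus strictly between 0 and 1, which is impossible. So only $O(|A|^{2/3}L^{1/8})$ values of $a'$ occur. Summing over $A$ gives measure $O(L^{2/3+1/8-19/20})$, which is again $O(L^{-3/20})$. By Markov's inequality and the Borel–Cantelli lemma, for almost every $\gamma$ and all large $j$ at most $2^{0.9j}$ values $L\le2^j$ are resonant.

The proof of Eq. (6) rests on six estimates, (a)–(f). Fix small constants $\delta>0$ and $0<\theta\le1/200$, and put $w=K^{-1+4\theta}$. We use three sets of states:

- $D$, the trap, where $|y_{n-1}|,|y_n|\le2w$;
- $X$, the set in Eq. (5);
- $G$, the states outside $X$ whose next position without noise is at distance at least $w$ from $\mathcal C$.

Unless stated otherwise, $\sigma\le K^{-1+2\theta}$. A time $n$ is *exceptional* if $z_n\in X$ or $|\xi_n|>\sigma\ln K$. By (i), its stationary probability is smaller than any power of $1/K$.

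**(a)** *If none of the times $0,\dots,4$ is exceptional, then $z_2\in D$ or one of $z_0,\dots,z_3$ is in $G$. If $z_n\in D$, $z_{n+1}\notin D$ and $n$ is not exceptional, then $z_n\in G$.*

If $G$ is not visited, then $x_1,\dots,x_4$ are within $2w$ of $\mathcal C$. So $p_2,p_3,p_4$ are within $4w$ of points $a,a',a''\in\Lambda$. Within $2w$ of a critical point $x_*$ we have $Kf=(1-\gamma)u+O(Kw^2)$, where $u=4\pi Lf(x_*)$. Since $Kw^2\ll L^{-19/20}$, both $(a,a')$ and $(a',a'')$ are links.

Nonresonance gives $a=a'$. The first link then forces $a=u$, with $u$ belonging to the critical point near $x_2$. If this point were a global extremum, $z_2$ would be in $X$. So it is $\pi/2$, and $z_2\in D$.

For the second claim, $|y_{n+1}|>2w$ and $|\xi_n|\le w$. The noiseless value of $|y_{n+1}|$ therefore lies between $w$ and $O(Kw^2)=o(1)$.

**(b)** *Let $z_0\in G$ and $\sigma\ge K^{-1-\theta}$, or let $z_0$ be arbitrary and $\sigma\ge K^{-1+2\theta}$. There is $k=k(\theta)$ such that, for each fixed $j\ge k$, $x_j$ is uniform modulo $2\pi$ up to $O(K^{-\theta/8})$ in total variation.*

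We use standard pairs [14], with the noise supplying the initial spread as in [9]. Condition on all kicks except $\xi_0$. A *segment* is a law under which $x_n$ fills an interval, with density constant up to a factor $1+O(K^{-\theta/8})$, and $x_{n-1}$ is a function of $x_n$ with slope at most 1 in modulus.

Take a segment of length $l\in[K^{-1+\theta},2]$; longer ones are first subdivided. Cut it into pieces of length about $lK^{-\theta/4}$, and discard those within $lK^{-\theta/8}$ of $\mathcal C$. The discarded fraction is $O(K^{-\theta/8})$. On each remaining piece,

$$\frac{dx_{n+1}}{dx_n}=Kf'(x_n)+1+\gamma-\gamma\frac{dx_{n-1}}{dx_n}$$

has modulus at least $clK^{1-\theta/8}$ and is constant up to a factor $1+O(K^{-\theta/8})$. The image is a segment of length at least $K^{1-\theta/2}l^2$.

Writing $l=K^{-1+\alpha}$, the exponent $\alpha$ grows by a factor of at least $3/2$ per step until $l\ge1$. From then on every step produces segments longer than $K^{1-\theta/2}$, which we call *long*. They are uniform modulo $2\pi$ to the stated accuracy.

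To start the process, discard $|\xi_0|>\sigma\ln K$. If $\sigma\ge K^{-1+2\theta}$, pieces of length about $K^{-1+\theta}$ are already segments. Otherwise use pieces of length about $K^{-1-2\theta}$. These lie at distance at least $w/2$ from $\mathcal C$, so one step turns them into segments of length at least $cK^{-1+2\theta}$.

Call $n$ a *mixing time* if $x_{n-4},x_{n-3},x_{n-2}$ are at distance at least $K^{-\theta}$ from $\mathcal C$ and $|\xi_{n-5}|,\dots,|\xi_{n-1}|\le\sigma\ln K$.

**(c)** *For $\sigma\ge K^{-1-\theta}$ and fixed $j\ge0$, $P(n\text{ is mixing},\ z_{n+j}\in D)=O(K^{-3+14\theta})$.*

Take $n=5$ and condition on $z_0$. The positions $x_1,\dots,x_5\in\mathbb R$ have joint density $\prod_{i=0}^4g(\xi_i)$, where $g\le1/\sigma$ is the Gaussian density and

$$\xi_i=x_{i+1}-(1+\gamma)x_i+\gamma x_{i-1}-Kf(x_i).$$

Fix $(x_4,x_5)$ and change variables from $(x_1,x_2,x_3)$ to $(\xi_1,\xi_2,\xi_3)$. The derivative has bounded off-diagonal entries and diagonal entries of modulus at least $cK^{1-\theta}$. Consider a box formed by three allowed intervals, on each of which $f'$ has one sign. By diagonal dominance the change of variables is injective there, with Jacobian at least $cK^{3-3\theta}$. The box contributes at most $C\sigma^{-2}K^{-3+3\theta}$ to the density of $(x_4,x_5)$.

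Put $M=1+K\sigma\ln K$. The state $z_0$ confines $x_1$ to an interval of length $o(1)$ and $x_2$ to one of length $O(M)$. Solving backward, $(x_4,x_5)$ confines $x_3$ and $x_2$ in the same way. So $O(M)$ lifts of $z_5$ contribute, each with $O(M)$ boxes. On the mixing event, the density of $z_5$ is therefore at most $CM^2\sigma^{-2}K^{-3+3\theta}\le K^{-1+6\theta}$. Each further step multiplies this bound by at most $1/\gamma$, and $D$ has area $16K^{-2+8\theta}$.

The next two estimates adapt the usual large-deviation arguments [7]. For a large constant $R$ we use the regions of Devaney and Nitecki [15],

$$Q=\{|Y_{n-1}|,|Y_n|\le R\},\qquad V=\{|Y_n|\ge\max(R,|Y_{n-1}|)\}.$$

For $\omega_n\ge0$, Eq. (3) gives two implications, valid in $D$ and everywhere for $H$:

- if $z_n\in V$, then $Y_{n+1}\ge Y_n^2/2$;
- if $|Y_n|\ge R$ and $z_n,z_{n+1}\notin V$, then $Y_n^2\le2|Y_{n-1}|$.

Thus an orbit of $H$ is unbounded exactly when it enters the interior of $V$, and every orbit reaches $Q\cup V$. One bounded kick leads from $Q$ to $V$, so $S_+<\infty$. Clearly $S_-\le S_+$. Finally, $S_->0$ because the cycle has a neighborhood in its basin that small kicks cannot leave.

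**(d)** *From any state of $D$, the orbit leaves $D$ within $O(\ln\ln K)$ steps with probability at least $K^{-o(1)}e^{-(S_++\delta)/\varepsilon^2}$.*

With nonnegative kicks, the two implications lead from $D$ to $Q\cup V$, and from $V$ out of $D$, in $O(\ln\ln K)$ steps. Such kicks have probability $K^{-o(1)}$. It remains to pass from $Q$ to $V$. For $\varepsilon\ge1$ a single kick does so with probability at least $c$.

For $\varepsilon<1$, note that each state of $Q$ has a kick sequence of action below $S_++\delta/2$ leading into the interior of $V$. The sequence still works for nearby states, nearby kicks and large $K$. By compactness, finitely many sequences suffice. A small fixed neighborhood of each has probability at least $ce^{-(S_++\delta)/\varepsilon^2}$.

**(e)** *The cycle has a neighborhood $U$ from which the orbit stays in $Q$ for $\Theta=\lfloor ce^{(S_--4\delta)/\varepsilon^2}\rfloor$ steps with probability at least $1/2$.*

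Let $\Omega$ be the closure of the set of states reachable from the cycle, under $H$, with action at most $S_--\delta$. These paths avoid $V$, so they stay in $Q$. Small changes in the last two kicks move the final state to any nearby state. Hence $\Omega$ is a compact subset of the basin. For the same reason, every state of a small open neighborhood $U$ of the cycle is reachable with action at most $\delta$.

By compactness there are $m$ and $s>0$ such that any $m$ steps of action at most $s$ lead from $\Omega$ into $U$. So any $m\lceil S_-/s\rceil$ steps that start in $U$ and have action at most $S_--2\delta$ stay in $\Omega$ and return to $U$. Counting $h-Y^2$ as part of the kick, the same holds for Eq. (3) when $K$ is large and the action is at most $S_--3\delta$. A larger action has probability at most $Ce^{-(S_--4\delta)/\varepsilon^2}$. Summing over $\Theta$ successive returns gives (e).

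**(f)** *Let $T\le T_-$. From any state of $G$, the orbit reaches $U$ within $n_1=O(\ln\ln K)$ steps with probability at least $K^{-3-3\theta}e^{-\delta/\varepsilon^2}$.*

Condition on the kicks after $\xi_0$, and require $|\omega_j|\le r$ for a small constant $r\le1$. Since $\varepsilon\to0$, this costs a factor $K^{-o(1)}$. On $[0,K^{-1-2\theta}]$ the density of $\xi_0$ is at least $cKe^{-\delta/\varepsilon^2}$. So it suffices to show that a fraction $K^{-3-o(1)}$ of this interval leads to $U$. As in (b), most of it is carried onto long segments.

We first steer the momentum. Since $1/2$ is *not* the global minimum of $f$, there is an arc on which $\frac12-f$ lies between $3(1-\gamma)/256$ and $5(1-\gamma)/256$. Keeping only the parts of the segments that cover this arc retains a fixed fraction of the mass, and the next step again gives long segments. After a fixed number of repetitions, Eq. (1) yields

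$$K/128\le2\pi L-p\le3K/128.$$

Now keep the parts on which $y$ covers $[0,1/2]$, and reset the time to zero. A fixed fraction of the mass lies on segments where $Y_0$ runs over $[0,K/4]$ and $Y_{-1}\in[K^2/256,K^2/64]$.

Next we follow such a segment into the trap. Let $b_*$ be a large constant. Suppose that, on some interval of $Y_0$, the variable $Y_{j-1}$ stays in $[b,\bar b]$ with $b\ge b_*$, while $Y_j$ has range $[0,2\sqrt{\bar b}\,]$. This holds for $j=0$, with $\bar b=4b=K^2/64$. By Eq. (3):

- $Y_{j+1}<0$ where $Y_j=0$;
- $Y_{j+1}>2\bar b$ where $Y_j=2\sqrt{\bar b}$;
- $Y_j\ge\frac12\sqrt{\gamma b}$ wherever $Y_{j+1}\ge0$.

So on a subinterval the same description holds at time $j+1$, with

$$(b,\bar b)\mapsto\big(\tfrac12\sqrt{\gamma b},\ 2\sqrt{\bar b}\,\big).$$

This recursion preserves $\bar b\le16b/\gamma$. Stop at the last $j$ with $b\ge b_*$. Then $j=O(\ln\ln K)$ and $\bar b\le b^*\equiv64b_*^2/\gamma^2$. We have obtained a curve that crosses the rectangle $[b,\bar b]\times[0,2\sqrt{\bar b}\,]$ from bottom to top. Each step multiplies the largest derivative with respect to $Y_0$ by at most $7\sqrt{\bar b}$. The product of these factors is at most $14^jK^2=K^{2+o(1)}$.

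This curve meets the basin of the cycle. Indeed, the component of the basin containing a point of the cycle is mapped onto itself by a power of $H$, which contracts area. Its area is therefore infinite. Basin states never enter $V$. So a basin state $(Y,Y')$ far from the origin has $\gamma Y=Y'^2+O(|Y'|)$, and in particular $Y>0$. Applying this to its image gives $Y'>0$. Thus all basin states with $|Y|\ge b_*$ satisfy $Y>0$ and $0<Y'<2\sqrt Y$.

Choose a path in the basin from the cycle to a state with $Y>b^*$. It does not depend on $K$. It crosses the rectangle from left to right, so it meets our curve. The path is compact, so for small $r$ all states within $r$ of it reach $U$ in a bounded number of steps. By the derivative bound, these states account for a length at least $K^{-2-o(1)}$ of the interval $0\le Y_0\le K/4$. This is the required fraction $K^{-3-o(1)}$.

We can now prove the first line of Eq. (6). For $T\le(1-\nu)T_-$ we have $S_-/\varepsilon^2\ge3\ln K/(1-\nu)$. Let $E_j$ be the event that $z_j\in G$ and that $G$ is not visited during $[j+n_1,j+\Theta]$. Since $Q$ and $G$ are disjoint, (e) and (f) give

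$$P(E_j)\ge\tfrac12K^{-3-3\theta}e^{-\delta/\varepsilon^2}P(G).$$

At most $n_1$ of the events $E_0,\dots,E_\Theta$ can occur together. Therefore

$$P(G)\le Cn_1K^{3+3\theta}e^{-(S_--5\delta)/\varepsilon^2},$$

which tends to zero when $\delta$ and $\theta$ are small. By (a), $P(D)\to1$. By Eq. (2), $p/(2\pi L)$ has bounded fourth moment, so it tends to 1 in mean square. Hence $J/(2\pi L)\to1$ and $\eta\to1$.

For the second line, let $T\ge(1+\nu)T_+$, which implies $\sigma\ge K^{-1-\theta}$. Choose $\delta$ and $\lambda\in(0,1)$ so that $e^{-(S_++\delta)/\varepsilon^2}\ge K^{-3+2\lambda}$, and take $\theta\le\lambda/20$. If $\sigma\ge K^{-1+2\theta}$, the stationary position is asymptotically uniform by (b). We show that this also holds for smaller $\sigma$.

Call a time *marked* if it is mixing or exceptional. By (a) and (b), from any state a marked time or a visit to $D$ occurs within a bounded number of steps, with probability $1-O(K^{-\theta/8})$. Iterating, there is a constant $k'$ such that $k'$ consecutive times are all unmarked and outside $D$ with probability $O(K^{-4})$.

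Using (d) and the second part of (a) as well, from any state a marked time occurs within $O(\ln\ln K)$ steps with probability at least $K^{-3+2\lambda-o(1)}$. Put $N=\lfloor K^{3-\lambda}\rfloor$. With probability tending to one, $[-N,0]$ then contains a mixing time and no exceptional time.

Suppose this happens and $z_0\in D$. Let $m$ be the last mixing time in $[-N,0]$, and $n\in[m,0]$ the first visit to $D$ from $m$ on. Either $n-m\le k'$, which is covered by (c), or the $k'$ times before $n$ are unmarked and outside $D$. Summing over $n$,

$$P(D)\le o(1)+O(NK^{-3+14\theta})\to0.$$

By (a), one of $z_0,\dots,z_3$ is in $G$ with probability tending to one. Applying (b) at the first such time shows that $x_{k+3}$ is asymptotically uniform.

In both cases, therefore, $\langle f\rangle\to0$ and $\langle f^2\rangle\to5/8$. Equation (2) gives $J=o(K)$. Also

$$(1+\gamma)^2\langle p^2\rangle\ge\langle(p_{n+1}-\gamma p_n)^2\rangle\ge K^2\langle f^2\rangle,$$

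so $\eta\to0$ for $T\le K$. This completes the proof of (ii).

We turn to (iii). With $\Delta_n=Y_n-Y_{n-1}$, the map $H$ reads $\Delta_{n+1}=\gamma\Delta_n+Y_n^2-\mu$. We claim that every orbit bounded in both time directions has $|Y_n|\le\ell$.

For the upper bound, pass to a limit orbit on which the supremum $\hat Y$ is attained. Then $(1+\gamma)\hat Y+\hat Y^2-\mu\le(1+\gamma)\hat Y$, so $\hat Y\le\sqrt\mu\le\ell$.

For the lower bound, summing over the past gives $\Delta_n\ge-\mu/(1-\gamma)$. Hence

$$Y_{n+1}\ge Y_n+Y_n^2-\frac{\mu}{1-\gamma}\ge-\frac14-\frac{\mu}{1-\gamma}.$$

In addition, $\Delta_{n+1}\ge\gamma\Delta_n$ during any stay below $-\sqrt\mu$, so the orbit descends at most $\mu/(1-\gamma)^2$ below that level. Such a stay cannot extend to the infinite past, since the orbit would then increase from a fixed point below $-\sqrt\mu$. This proves the claim. Consequently, every forward bounded orbit has $\limsup|Y_n|\le\ell$.

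The potential $W(Y)=\mu Y-Y^3/3$ satisfies

$$W(Y')-W(Y)=(\mu-Y^2)(Y'-Y)-\tfrac13(2Y+Y')(Y'-Y)^2. \tag{9}$$

Multiply the equation of motion by $\Delta_{n+1}+\gamma\Delta_n$, sum over $n$, and use Eq. (9). For a forward bounded orbit, the partial sums of

$$\sum_n\Big[1-\gamma^2+\frac{(2-\gamma)Y_{n-1}+(1-2\gamma)Y_n}{3}\Big]\Delta_n^2$$

are then bounded. Under condition (7), the bracket eventually exceeds a positive constant. Thus $\Delta_n\to0$, and the orbit converges to the sink $-\sqrt\mu$ or to the saddle $\sqrt\mu$.

The states $Y_{-1}=Y_0>\sqrt\mu$ have unbounded orbits and accumulate at the saddle. So every state outside the basin escapes with arbitrarily small action. Every state inside it reaches the sink with arbitrarily small action. Therefore $S_+\le S_-$, and the two are equal.

For small $\mu$, consider the path $\Delta_{n+1}=(\mu-Y_n^2)/(1-\gamma)$, which connects the sink to the saddle. Its kicks are $\omega_n=2(1-\gamma)\Delta_{n+1}[1+O(\sqrt\mu)]$. Its action is a Riemann sum,

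$$2(1-\gamma)\sum_n(\mu-Y_n^2)\Delta_{n+1}\,[1+O(\sqrt\mu)]=\tfrac83(1-\gamma)\mu^{3/2}\,[1+O(\sqrt\mu)]. \tag{10}$$

Conversely, take any escaping path from the sink with action $O(\mu^{3/2})$, and stop it when it first leaves $(-2\sqrt\mu,\sqrt\mu)$. Its kicks, and hence its increments, are $O(\mu^{3/4})$. By Eq. (9), the energy $\mathcal E_n=W(Y_n)+\gamma\Delta_n^2/2$ obeys

$$\mathcal E_{n+1}-\mathcal E_n\le\omega_n\Delta_{n+1}-(1-\gamma-3\sqrt\mu)\Delta_{n+1}^2\le\frac{\omega_n^2}{4(1-\gamma-3\sqrt\mu)}.$$

Since $W(-2\sqrt\mu)=W(\sqrt\mu)$, the energy rises by at least $\frac43\mu^{3/2}-O(\mu^2)$. So the right side of Eq. (10) is also a lower bound on $S$. Substituting it in Eq. (4) gives Eq. (8) and proves (iii).

Because $K_L-K=4\pi L(\gamma_c-\gamma)$ with $\gamma_c=1-K/(4\pi L)$, Eq. (8) is the $3/2$ law that Ref. [4] observed on this same border for $L=1$. The exponent is the familiar one of activated escape near a saddle-node bifurcation [8,16]. The factor $2/(9\ln K)$ also requires the global capture estimates (c) and (f).

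Concluding, the steady current has been determined asymptotically along the right border of the structures $B_L$, at all temperatures outside the interval $[(1-\nu)T_-,(1+\nu)T_+]$. This includes the parts with attracting cycles of higher period. Below that interval the current is optimal and its efficiency tends to one. Above it the current is $o(K)$. Under condition (7) the interval shrinks to the single temperature given by Eqs. (4) and (8). The fastest period-1 orbits, by contrast, are only metastable, and Eq. (5) shows that cooling empties them. This agrees with the numerical finding [3,4] that the calculated left border of $B_L$ does not show up in the current. Thermal resistance thus depends on whether an attractor can be reached from the chaotic sea, as well as on how hard it is to leave.

These statements concern large $K$ at fixed $\gamma$, and infinite observation times. They do not give numerical values for the finite runs at moderate $K$ of Ref. [4]. Outside condition (7) we have proved only the bracket $T_\pm$. Resonant parameters, shrimp-shaped structures and the Langevin equation remain open.

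---

[1] P. Reimann, Phys. Rep. **361**, 57 (2002).

[2] G. G. Carlo, G. Benenti, G. Casati, and D. L. Shepelyansky, Phys. Rev. Lett. **94**, 164101 (2005).

[3] A. Celestino, C. Manchein, H. A. Albuquerque, and M. W. Beims, Phys. Rev. Lett. **106**, 234101 (2011).

[4] C. Manchein, A. Celestino, and M. W. Beims, Phys. Rev. Lett. **110**, 114102 (2013); arXiv:1211.2624.

[5] G. G. Carlo, arXiv:1201.6232; M. W. Beims *et al.*, arXiv:1505.03577.

[6] R. M. da Silva, C. Manchein, and M. W. Beims, arXiv:1805.11619.

[7] P. D. Beale, Phys. Rev. A **40**, 3998 (1989); Y. Kifer, Ann. Probab. **18**, 1676 (1990); P. Reimann and P. Talkner, Phys. Rev. A **44**, 6348 (1991).

[8] Y.-C. Lai and T. Tél, *Transient Chaos* (Springer, 2011); B. Bassols-Cornudella and J. S. W. Lamb, arXiv:2308.07116.

[9] A. Blumenthal, J. Xue, and L.-S. Young, Ann. Math. **185**, 285 (2017); Commun. Math. Phys. **359**, 347 (2018). These papers also use a finite-time condition on consecutive visits to the critical set, of the same kind as our nonresonance condition.

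[10] A. Blumenthal and Y. Yang, arXiv:1805.09219; G. Tenaglia, arXiv:2408.03688.

[11] S. P. Meyn and R. L. Tweedie, *Markov Chains and Stochastic Stability* (Springer, 1993).

[12] L. Wang, G. Benenti, G. Casati, and B. Li, Phys. Rev. Lett. **99**, 244101 (2007).

[13] V. Jarník, Math. Z. **24**, 500 (1926).

[14] D. Dolgopyat, Trans. Amer. Math. Soc. **356**, 1637 (2004).

[15] R. Devaney and Z. Nitecki, Commun. Math. Phys. **67**, 137 (1979).

[16] M. I. Dykman, I. B. Schwartz, and M. Shapiro, arXiv:cond-mat/0505260.
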